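\documentclass[twoside,11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{C*-algebras with a Dense, Purely Infinite Simple *-subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a separable, unital C*-algebra has a dense, unital *-subalgebra which is purely infinite simple as a ring if and only if it has Kirchberg's squeezing property. Such a C*-algebra may contain a non-zero finite projection, even when it is simple. This gives a negative solution to a problem of Aranda Pino, Goodearl, Perera and Siles Molina. We also give a counterexample in which the subalgebra is closed under holomorphic functional calculus.
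\end{abstract}

\maketitle

\section{Introduction}
\noindent
A non-zero unital ring $R$ is \textit{purely infinite simple} if it is not a division ring and, for each non-zero $a \in R$, there are $x,y \in R$ with $xay=1$. Cuntz discovered this property in his work on the C*-algebras $\cO_n$ \cite{Cu}, and Ara, Goodearl and Pardo took it up in ring theory \cite{AGP}. Kirchberg and R\o{}rdam extended pure infiniteness to non-simple C*-algebras \cite{KR}. Following them, Aranda Pino, Goodearl, Perera and Siles Molina \cite{AGPS} called an arbitrary ring $R$ \textit{purely infinite} if no quotient of $R$ is a division ring and, for each $a\in R$, every element of the ideal $RaR$ has the form $xay$. Purely infinite simple unital rings clearly satisfy these conditions. We are concerned with two questions about the relation between the two theories:
\begin{enumerate}
\item \label{q1} Suppose that a C*-algebra $A$ has a dense subalgebra $A_0$ which is purely infinite as a ring. Is $A$ a purely infinite C*-algebra?
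\item \label{q2} Is this true at least when $A_0$ is unital and simple?
\end{enumerate}
Question \eqref{q1} was posed in 2010 as \cite[Problem 8.4]{AGPS}. Both questions are recorded as open in a recent paper of Sutradhar \cite{Su}, who calls the first one the \textit{pure infiniteness transfer problem}.

The earlier results known to us are all positive. The answer is yes when $A_0=A$ \cite[Proposition 3.17]{AGPS}. Brown, Clark and an Huef showed that it is yes when $A_0$ is a simple Steinberg algebra of an ample Hausdorff groupoid and $A$ is the reduced groupoid C*-algebra \cite{BCH}. Sutradhar \cite{Su} answered Question \eqref{q2} affirmatively under two additional hypotheses: that $A$ has real rank zero, and that $A_0$ is closed under holomorphic functional calculus.

We shall show that both questions have a negative answer. Moreover, we determine exactly which separable C*-algebras occur in Question \eqref{q2}. Say that a unital C*-algebra $A$ has the \textit{squeezing property} if, for all $a\in A$ and $\eps>0$, there are isometries $s,t\in A$ such that $\|s^*at\|<\eps$. This notion comes from Kirchberg's work on $K_1$-injectivity (see \cite[Definition 4.2.14]{Ki} and the discussion of Problem LXI in \cite{STW}). We use the term in the sense just stated, and we need no results from \cite{Ki}.

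\begin{theorem}\label{main}
The following conditions on a separable, unital C*-algebra $A$ are equivalent:
\begin{enumerate}
\item[\rm (a)] $A$ has a dense, unital, purely infinite simple *-subalgebra;
\item[\rm (b)] $A$ has a dense, unital, purely infinite simple subalgebra;
\item[\rm (c)] $A$ has the squeezing property.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Each of the following C*-algebras has a dense, unital, purely infinite simple *-subalgebra, but contains a non-zero finite projection, and so is not purely infinite:
\begin{enumerate}
\item[\rm (i)] the Cuntz--Toeplitz algebra $\cT_2$, which is nuclear and has real rank zero;
\item[\rm (ii)] a certain separable, unital, simple C*-algebra.
\end{enumerate}
\end{corollary}

By (i), the second of Sutradhar's hypotheses cannot be omitted. A separate, short construction shows that the first cannot be omitted either.

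\begin{theorem}\label{hol}
There is a separable, unital, nuclear C*-algebra which is not purely infinite, but which has a dense, unital, purely infinite simple *-subalgebra that is closed under holomorphic functional calculus.
\end{theorem}

The proof of Theorem \ref{main} rests on an idea of Laustsen and White \cite{LW}. They added small multiples of free generators to a fixed element of a free product, and saw from the terms of maximal word length that the perturbed elements still generate a free *-algebra. In this way they found a dense, stably finite *-subalgebra of an infinite C*-algebra. We use such perturbations for the opposite purpose, to make the subalgebra more infinite than its completion. This raises two new difficulties. The C*-algebra is prescribed, so the free element must be manufactured from it; and the perturbation must preserve an equation $y^*ay=1$. The general plan of reaching a simple ring by repeatedly adjoining solutions of such equations goes back to Cohn \cite{Co}.

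The squeezing property implies proper infiniteness. In Section \ref{examples} we explain why proper infiniteness cannot replace it in Theorem \ref{main}. We do not know whether the C*-algebra in Theorem \ref{hol} can be chosen to be simple.

\section{Preliminaries}
\noindent
Algebras are complex, and unital algebras are non-zero. A unital subalgebra contains the identity of the ambient algebra; for a dense subalgebra with an identity this is automatic. If $q$ is a left invertible element of a unital C*-algebra, then $q^*q$ is invertible and $q(q^*q)^{-1/2}$ is an isometry. About purely infinite C*-algebras we need to know only that they contain no non-zero finite projections and no non-zero commutative hereditary C*-subalgebras \cite[Theorem 4.16 and Proposition 4.17]{KR}.

For a unital C*-algebra $A$ we write $A_\infty=\ell^\infty(A)/c_0(A)$, and we identify $A$ with the image of the constant sequences in $A_\infty$.

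\begin{lemma}\label{room}
Let $A$ be a separable, unital C*-algebra with the squeezing property.
\begin{enumerate}
\item[\rm (i)] $A$ contains a sequence of isometries with pairwise orthogonal ranges.
\item[\rm (ii)] For each $N\in\N$ there are isometries $v_0,\ldots,v_N\in A_\infty$ such that $v_i^*Av_j=\{0\}$ whenever $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take isometries $s,t$ with $\|s^*t\|<1$, and put $q=(1-ss^*)t$. Then $q^*q=1-t^*ss^*t$ is invertible, and $t'=q(q^*q)^{-1/2}$ is an isometry with $s^*t'=0$. The isometries $s^nt'\ (n\in\N)$ have orthogonal ranges.

(ii) Let $\eps>0$. For every finite set $F\subset A$ there are isometries $s,t\in A$ with $\|s^*at\|<\eps\ (a\in F)$. Indeed, if $s,t$ work for $F$, and $s',t'$ work for the single element $s^*bt$, then $ss',tt'$ work for $F\cup\{b\}$.

Now let $F$ be finite and self-adjoint. There are isometries $u_0,\ldots,u_N\in A$ such that $\|u_i^*au_j\|<\eps$ for $a\in F$ and $i\neq j$. This follows by induction, starting from $u_0=1$: given $u_0,\ldots,u_k$, choose $s,t$ as above for the set $u_k^*Fu_k$, and replace $u_k$ by the two isometries $u_ks$ and $u_kt$. Apply this with $\eps=1/n$ and $F=F_n$, where the sets $F_n$ increase and have dense union. The resulting $N+1$ sequences represent the required elements $v_0,\ldots,v_N$.
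\end{proof}

We call a finite family $(a_i)_{i\in I}$ in a unital C*-algebra $A$ \textit{strongly independent} if there are $y\in A$ and $x_i\in A\ (i\in I)$ such that
\begin{equation}\label{si}
x_ia_jy=\delta_{i,j}1 \qquad (i,j\in I).
\end{equation}
An infinite family is strongly independent if all its finite subfamilies are. Strongly independent families are clearly linearly independent.

\begin{lemma}\label{indep}
Let $A$ be a unital C*-algebra, let $I$ be a finite set, and let $(a_i)\in A^I$.
\begin{enumerate}
\item[\rm (i)] If the matrix $(x_ia_jy)_{i,j\in I}$ is invertible for some $x_i,y\in A$, then $(a_i)$ is strongly independent.
\item[\rm (ii)] The strongly independent families form an open subset of $A^I$.
\item[\rm (iii)] If bounded sequences $(b_{i,n})_{n\in\N}\ (i\in I)$ represent a strongly independent family in $A_\infty$, then $(b_{i,n})_{i\in I}$ is strongly independent in $A$ for all large $n$.
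\item[\rm (iv)] If $(a_i)$ is strongly independent, then so is every linearly independent family in its span, and so is $(ma_im)$ for each invertible $m\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $(m_{ik})$ be the inverse matrix, and replace $x_i$ by $\sum_k m_{ik}x_k$. Parts (ii) and (iii) follow, because matrices close to the identity are invertible.

For (iv), take $x_i$ and $y$ as in \eqref{si}. If the elements $b_j=\sum_i\alpha_{ij}a_i$ are linearly independent, then the scalar matrix $(\alpha_{ij})$ has a left inverse $(\beta_{ki})$, and $(\sum_i\beta_{ki}x_i)b_jy=\delta_{k,j}1$. For the family $(ma_im)$, use $x_im^{-1}$ and $m^{-1}y$.
\end{proof}

A unital *-subalgebra $R$ of $A$ will be called \textit{admissible} if it is spanned by a countable family which is strongly independent in $A$. By Lemma \ref{indep}(iv), this means that $R$ has countable dimension and that every linearly independent family in $R$ is strongly independent in $A$. Thus $\C1$ is admissible, and so is the union of an increasing sequence of admissible subalgebras. We write $R[z]$ for the *-algebra generated by $R$ and an element $z\in A$.

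\section{Proof of Theorem \ref{main}}
\noindent
If $b$ is a non-zero element of an admissible subalgebra, then the equation $xby=1$ has a solution in $A$. Our aim is to bring solutions into the subalgebra without losing admissibility, which we do by perturbing them until they satisfy no unnecessary relations. In Lemmas \ref{key}--\ref{finite}, $A$ is a separable, unital C*-algebra with the squeezing property.

A \textit{word} over a set $E\subset A$ is a formal expression
\begin{equation}\label{word}
w=r_kX^{\eps_k}r_{k-1}\cdots r_1X^{\eps_1}r_0,
\end{equation}
where $k\geq0$, $r_0,\ldots,r_k\in E$ and $\eps_1,\ldots,\eps_k\in\{+,-\}$. Its length is $\len w=k$. For $z\in A_\infty$ we put $z^+=z$ and $z^-=z^*$, and $w(z)$ denotes the element obtained by substituting $z$ for $X$. Given $a\in E$, we say that $w$ is \textit{$a$-reduced} if it does not contain $X^-aX^+$. Let $W_N(E)$ be the set of words over $E$ of length at most $N$, and let $W_N(E,a)$ be the subset of $a$-reduced words.

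The next lemma is our counterpart of the word-length argument in \cite[Section 3]{LW}. The element $t$ is modelled on a sum of creation and annihilation operators on a full Fock space.

\begin{lemma}\label{key}
Let $N\in\N$, let $F\subset A$ be finite, and let $g\in A$ be such that $(g^*rg)_{r\in F}$ is strongly independent.
\begin{enumerate}
\item[\rm (i)] There is $t\in A_\infty$ such that $(w(d+\gamma gt))_{w\in W_N(F)}$ is strongly independent in $A_\infty$ for all $d\in A$ and $\gamma>0$.
\item[\rm (ii)] Suppose that $a\in F$ and $g^*ag=1$. Then there is $t\in A_\infty$ such that the family $(w(d+\gamma gt))_{w\in W_N(F,a)}$ is strongly independent in $A_\infty$ for all $d\in C^*(A,t^*t)$ and $\gamma>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the two parts together, writing $W$ for $W_N(F)$ in (i) and for $W_N(F,a)$ in (ii). Choose $h\in A$ and $f_r\in A\ (r\in F)$ with
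\begin{equation}\label{dual}
f_rg^*r'gh=\delta_{r,r'}1\qquad(r,r'\in F).
\end{equation}
Take $v_0,\ldots,v_N$ as in Lemma \ref{room}(ii). Let $M_i$ be the closed linear span of $Av_iA_\infty$ for $0\leq i\leq N$, and let $M_{-1}=M_{N+1}=\{0\}$. Then
\begin{equation}\label{levels}
AM_i\subset M_i,\qquad v_j^*M_i=\{0\}\quad(i\neq j).
\end{equation}

By Lemma \ref{room}(i), there are isometries $s_0$ and $s_{r,\eps}\ (r\in F,\ \eps=\pm)$ in $A$ with pairwise orthogonal ranges. Set $\sigma_{r,\eps}=s_{r,\eps}$, with one exception: in case (ii), set
$$\sigma_{a,-}=s_{a,-}(1-P),\qquad\text{where}\quad P=\sum_{r\in F}s_{r,+}s_{r,+}^*.$$
Now define
$$U_\eps=\sum_{i=0}^{N-1}\sum_{r\in F}hv_{i+1}\sigma_{r,\eps}v_i^*f_r\quad(\eps=\pm),\qquad t=(U_++U_-^*)g^*.$$
By \eqref{levels}, we have $U_\eps M_i\subset M_{i+1}$ and $U_\eps^*M_i\subset M_{i-1}$ for $0\le i\le N$.

In case (ii), equation \eqref{dual} with $r'=a$ gives $f_rh=\delta_{r,a}1$. Since also $v_i^*v_j=\delta_{i,j}1$ and $\sigma_{a,-}\sigma_{r,+}=0\ (r\in F)$, it follows that $U_-U_+=0$. Hence
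$$t^*t=g(U_+^*U_++U_-U_-^*)g^*,$$
and left multiplication by this self-adjoint element preserves each $M_i$. In both cases, therefore, if $d$ is as in the statement, then $dM_i\subset M_i$ and $d^*M_i\subset M_i$ for all $i$. The element $z=d+\gamma gt$ satisfies
\begin{equation}\label{three}
z^\eps=\gamma gU_\eps g^*+d^\eps+\gamma gU_{-\eps}^*g^*\qquad(\eps=\pm),
\end{equation}
and the three summands map $M_i$ into $M_{i+1}$, $M_i$ and $M_{i-1}$, respectively.

For $w\in W$ as in \eqref{word}, put $\sigma_w=\sigma_{r_{k-1},\eps_k}\cdots\sigma_{r_0,\eps_1}s_0$, which is read as $s_0$ when $k=0$. Let $y=ghv_0s_0$. We claim that
\begin{equation}\label{top}
w(z)y\in\gamma^kr_kghv_k\sigma_w+\sum_{i<k}M_i.
\end{equation}
This is clear for $k=0$. Suppose that it holds for a word $w$ of length $k<N$, and multiply on the left by $r_{k+1}z^\eps$. By \eqref{three}, all resulting terms lie in $\sum_{i\leq k}M_i$, except possibly
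$$r_{k+1}(\gamma gU_\eps g^*)(\gamma^kr_kghv_k\sigma_w)=\gamma^{k+1}r_{k+1}ghv_{k+1}\sigma_{r_k,\eps}\sigma_w,$$
where we have used \eqref{dual}. This proves \eqref{top} by induction.

In case (ii) the word $w$ is $a$-reduced, so any factor $\sigma_{a,-}$ in $\sigma_w$ is followed by $s_0$ or by some $\sigma_{r,-}$. We have $Ps_0=P\sigma_{r,-}=0$. Thus, in both cases,
$$\sigma_w=s_{r_{k-1},\eps_k}\cdots s_{r_0,\eps_1}s_0.$$
Consequently, for $w,w'\in W$ of equal length, $\sigma_w^*\sigma_{w'}=1$ if $w$ and $w'$ differ at most in their leftmost coefficient, and $\sigma_w^*\sigma_{w'}=0$ otherwise. Put $x_w=\gamma^{-k}\sigma_w^*v_k^*f_{r_k}g^*$. Then \eqref{dual}, \eqref{levels} and \eqref{top} show that
$$x_w\,w'(z)\,y=\delta_{w,w'}1\qquad(w,w'\in W,\ \len w'\leq\len w).$$
When $W$ is listed in order of increasing length, the matrix $(x_ww'(z)y)_{w,w'\in W}$ is therefore triangular, with all diagonal entries equal to $1$. It is invertible, and Lemma \ref{indep}(i) applies.
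\end{proof}

\begin{lemma}\label{free}
Let $R\subset A$ be admissible, with basis $E$. The set of $z\in A$ for which the family $(w(z))$, indexed by all words over $E$, is strongly independent is dense in $A$. For each such $z$, the algebra $R[z]$ is admissible.
\end{lemma}

\begin{proof}
For $F\subset E$ finite and $N\in\N$, let $G_{F,N}$ be the set of $z\in A$ such that $(w(z))_{w\in W_N(F)}$ is strongly independent. It is open by Lemma \ref{indep}(ii). Apply Lemma \ref{key}(i) with $g=1$, and represent $t$ by a bounded sequence $(t_n)$. Given $d\in A$ and $\gamma>0$, Lemma \ref{indep}(iii) shows that $d+\gamma t_n\in G_{F,N}$ for all large $n$. As $\gamma$ is arbitrary, $G_{F,N}$ is dense. There are countably many pairs $(F,N)$, so Baire's theorem gives the first statement. The second holds because the elements $w(z)$ span $R[z]$.
\end{proof}

\begin{lemma}\label{solve}
Let $R\subset A$ be admissible, and let $a\in R$ be non-zero and positive. Then there is $y\in A$ such that $y^*ay=1$, the isometry $a^{1/2}y$ is not unitary, and $R[y]$ is admissible.
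\end{lemma}

\begin{proof}
We may suppose that $\|a\|=1$. Then $R$ has a basis $E$ containing $1$ and $a$, which may coincide. Consider the closed set $Z=\{y\in A:y^*ay=1\}$ and its subset
$$Z_0=\{y\in Z: y^*ay'=0\text{ for some }y'\in Z\}.$$
For $y\in Z_0$, the isometry $a^{1/2}y$ is not unitary, since its range is orthogonal to that of another isometry.

The set $Z_0$ is not empty. Indeed, since $R$ is admissible, $aq$ is left invertible for some $q\in A$. Then $a^{1/2}q$ is left invertible, and $q'=q(q^*aq)^{-1/2}\in Z$. If $s_1,s_2$ are isometries with orthogonal ranges, then $q's_1$ and $q's_2$ belong to $Z_0$.

Whenever $y,y'\in Z$ and $c=y^*ay'$ has norm less than $1$, we can apply the Gram--Schmidt process and define
$$\Gamma(y,y')=(y'-yc)(1-c^*c)^{-1/2}.$$
Then $\Gamma(y,y')\in Z$ and $y^*a\Gamma(y,y')=0$. The map $\Gamma$ is continuous, and $\Gamma(y,y')=y'$ when $c=0$. In particular, $y\in Z$ lies in $Z_0$ as soon as $\|y^*ay'\|<1$ for some $y'\in Z$. So $Z_0$ is open in $Z$, and hence is a Baire space.

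Let $N\in\N$, and let $F\subset E$ be a finite set containing $a$. The set
$$H_{F,N}=\{y\in Z_0:(w(y))_{w\in W_N(F,a)}\text{ is strongly independent}\}$$
is open in $Z_0$, and we claim that it is dense. Take $y\in Z_0$, and $y'\in Z$ with $y^*ay'=0$. Choose $z$ as in Lemma \ref{free} close to $y'$, and set
$$g=z(z^*az)^{-1/2},\qquad b=\Gamma(g,y).$$
These are defined once $z$ is close enough to $y'$. As $z\to y'$ we have $g\to y'$ and $b\to y$, so it suffices to show that $b$ is in the closure of $H_{F,N}$. Note that
\begin{equation}\label{orth}
b^*ab=g^*ag=1,\qquad g^*ab=0,
\end{equation}
and in particular $b\in Z_0$.

The family $(z^*rz)_{r\in F}$ is strongly independent by the choice of $z$, and hence so is $(g^*rg)_{r\in F}$, by Lemma \ref{indep}(iv). Let $t$ be given by Lemma \ref{key}(ii), and represent it by a bounded sequence $(t_n)$. For $\gamma>0$ with $\gamma\sup_n\|t_n\|<1$, define
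$$y_n=b(1-\gamma^2t_n^*t_n)^{1/2}+\gamma gt_n\qquad(n\in\N).$$
By \eqref{orth}, $y_n\in Z$. Moreover, $\sup_n\|y_n-b\|\to0$ as $\gamma\to0$, so every $y_n$ lies in $Z_0$ if $\gamma$ is small. The sequence $(y_n)$ represents $d+\gamma gt$, where $d=b(1-\gamma^2t^*t)^{1/2}\in C^*(A,t^*t)$. For each small $\gamma$, Lemmas \ref{key}(ii) and \ref{indep}(iii) therefore give $y_n\in H_{F,N}$ for all large $n$. This proves the claim.

By Baire's theorem, some $y\in Z_0$ belongs to all the sets $H_{F,N}$. The elements $w(y)$, where $w$ runs through the $a$-reduced words over $E$, then form a strongly independent family. They also span $R[y]$. Indeed, if $w$ is not $a$-reduced, the relation $y^*ay=1$ expresses $w(y)$ as a linear combination of values of shorter words. Hence $R[y]$ is admissible.
\end{proof}

To stay within countable dimension we may use Lemma \ref{solve} only countably many times, whereas there are uncountably many equations $xby=1$ to solve. We get around this by treating a whole finite-dimensional subspace at once.

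\begin{lemma}\label{finite}
Let $R$ be a dense, admissible subalgebra of $A$ which contains a projection $e\neq0,1$, and let $V$ be a finite-dimensional subspace of $R$. Then there is an admissible subalgebra $R'\supset R$ such that, for each $b\in V\setminus\{0\}$, there are $x,y\in R'$ with $xby=1$.
\end{lemma}

\begin{proof}
We first show, by a standard argument, that each $c\in R\setminus\C1$ fails to commute with some idempotent in $R$. Suppose that $c$ commutes with them all. The elements $e+er(1-e)$ and $e+(1-e)re$ are idempotent for $r\in R$, so, by density, $c$ commutes with $eA(1-e)$ and $(1-e)Ae$. Since $R$ is admissible, there are $x,y\in A$ with $x(1-e)y=1$, and then
$$eme=\bigl(emx(1-e)\bigr)\bigl((1-e)ye\bigr)\qquad(m\in A).$$
Thus $c$ commutes with $eAe$, and likewise with $(1-e)A(1-e)$, so $c$ is central in $A$. However, the pair $(1,c)$ is strongly independent, so there are $x',y'\in A$ with $x'y'=0$ and $x'cy'=1$. This is a contradiction.

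We now prove the lemma, for all $R$ simultaneously, by induction on $n=\dim V$. The case $n=0$ is trivial. For $n\geq1$, fix $b_0\in V\setminus\{0\}$. After enlarging $R$ by means of Lemma \ref{solve}, with $a=b_0^*b_0$, we may suppose that $x_0b_0y_0=1$ for some $x_0,y_0\in R$. This settles the case $n=1$.

Let $n\geq2$. We claim that there are $p,q\in R$ for which the linear map
$$\theta\colon V\to R,\qquad b\mapsto pbq,$$
is neither zero nor injective. If $x_0Vy_0=\C1$, take $p=x_0$ and $q=y_0$. Otherwise, choose $c\in x_0Vy_0\setminus\C1$, and an idempotent $f\in R$ which does not commute with $c$. Replacing $f$ by $1-f$ if necessary, we have $fc(1-f)\neq0$. Take $p=fx_0$ and $q=y_0(1-f)$. Then $\theta\neq0$ and $\theta(b_0)=0$, as claimed.

Both $\ker\theta$ and $\theta(V)$ have dimension less than $n$. Two applications of the induction hypothesis give an admissible $R'\supset R$ which has the required property for both of these subspaces. If $b\in V\setminus\{0\}$, then either $b\in\ker\theta$, or $pbq$ is a non-zero element of $\theta(V)$. In each case $xby=1$ has a solution in $R'$.
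\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
(c)$\Rightarrow$(a). Lemma \ref{solve}, applied to $\C1$ and $a=1$, gives an admissible subalgebra which contains a non-unitary isometry, and hence a projection $e\neq0,1$. Using Lemma \ref{free}, adjoin in turn one element from each member of a countable base of non-empty open subsets of $A$. The union is a dense, admissible subalgebra $R_1$ containing $e$.

Given an admissible $R_n\supset R_1$, write it as the union of a sequence of finite-dimensional subspaces, apply Lemma \ref{finite} to these one after another, and take the union. This gives an admissible $R_{n+1}\supset R_n$ in which $xby=1$ can be solved for every non-zero $b\in R_n$. The *-algebra $A_0=\bigcup_nR_n$ is dense and unital. It contains $e$, so it is not a division ring, and it is therefore purely infinite simple.

(a)$\Rightarrow$(b) is trivial.

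(b)$\Rightarrow$(c). Let $A_0$ be as in (b). Take a non-zero $c\in A_0$ which is not invertible in $A_0$, and $x',y'\in A_0$ with $x'cy'=1$. Then $cy'x'$ and $y'x'c$ are non-zero idempotents, and they are not both equal to $1$. So $A_0$ contains an idempotent $e\neq0,1$, and we may write $x_1ey_1=x_2(1-e)y_2=1$.

Given $a\in A$ and $\eps>0$, choose a non-zero $b\in A_0$ with $\|a-b\|<\eps$, and $x,y\in A_0$ with $xby=1$. Put $p=x_1ex$ and $q=y(1-e)y_2$. Then
$$p(byy_1)=1,\qquad (x_2xb)q=1,\qquad pbq=0.$$
Hence $s=p^*(pp^*)^{-1/2}$ and $t=q(q^*q)^{-1/2}$ are isometries with $s^*bt=0$, and so $\|s^*at\|<\eps$.
\end{proof}

\section{Proofs of Corollary \ref{cor} and Theorem \ref{hol}}\label{examples}
\noindent
For the corollary, it is enough to verify the squeezing property in suitable known examples. We write $\cK$ for the compact operators on $\ell^2$.

\begin{proof}[Proof of Corollary \ref{cor}]
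(i) The algebra $\cT_2$ is the universal C*-algebra generated by two isometries $s_1,s_2$ with orthogonal ranges. It is an extension of $\cO_2$ by $\cK$ \cite{Cu}. Thus it is nuclear, it contains a non-zero finite projection, and it has real rank zero by \cite[Theorem 3.14 and Proposition 3.15]{BP}.

The elements $s_\mu s_\nu^*$, where $s_\mu$ and $s_\nu$ are (possibly empty) products of $s_1$ and $s_2$, span a dense subspace of $\cT_2$. If $n$ exceeds the number of factors in each of the two products, then $(s_1^*)^ns_\mu$ is zero or a positive power of $s_1^*$, and $s_\nu^*s_2^n$ is zero or a positive power of $s_2$. Therefore $(s_1^*)^ns_\mu s_\nu^*s_2^n=0$. It follows that $(s_1^n)^*as_2^n\to0$ for every $a\in\cT_2$, and Theorem \ref{main} applies.

(ii) R\o{}rdam \cite[Theorem 5.6]{Ro} constructed a simple, unital C*-algebra $B$ which contains a non-zero finite projection $p$, and which is the inductive limit, with unital connecting maps, of a sequence of copies of the multiplier algebra $\cM(C(\Omega)\otimes\cK)$. Here $\Omega$ is a countable product of $2$-spheres.

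Regard $a\in\cM(C(\Omega)\otimes\cK)$ as an adjointable operator on the standard Hilbert $C(\Omega)$-module, with matrix $(a_{m,n})$ relative to the standard basis $(e_n)$. Each row and each column of this matrix tends to $0$ in norm. Given $\eps>0$, we can therefore choose $n_1<n_2<\cdots$ inductively so that $\|a_{n_i,n_j}\|<2^{-i-j}\eps$ whenever $i\neq j$. The adjointable isometries defined by $se_i=e_{n_{2i}}$ and $te_i=e_{n_{2i-1}}$ satisfy $\|s^*at\|\leq\sum_{i\neq j}\|a_{n_i,n_j}\|<\eps$. Thus $\cM(C(\Omega)\otimes\cK)$ has the squeezing property, and hence so does $B$.

Every countable subset of a simple C*-algebra lies in a separable, simple C*-subalgebra \cite[Proposition 2.2]{Bl}. We may thus choose separable, simple C*-subalgebras $B_1\subset B_2\subset\cdots$ of $B$ such that $1,p\in B_1$, and such that $B_{n+1}$ contains isometries $s,t$ with $\|s^*at\|<1/k$ for each $k\in\N$ and each $a$ in a countable dense subset of $B_n$. The closure of $\bigcup_nB_n$ is separable, unital and simple, and has the squeezing property. The projection $p$ remains finite in this subalgebra, and Theorem \ref{main} applies.
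\end{proof}

The connecting maps in the next proof are a variant of those used by Goodearl \cite{Go}. In place of a point evaluation we use restriction to a subinterval, which detects every non-zero analytic function but not every non-zero continuous one.

\begin{proof}[Proof of Theorem \ref{hol}]
Represent $\cO_2=C^*(s_1,s_2)$ unitally on $\ell^2$, let $D_0=\cO_2+\cK$, and let $p_0\in D_0$ be a projection of rank one. Define $D_{n+1}=M_2(D_n)$ and $p_{n+1}=\operatorname{diag}(p_n,0)$. Each $D_n$ is separable and nuclear, contains a unital copy of $\cO_2$, and satisfies $p_nD_np_n=\C p_n$. Every separable, unital, exact C*-algebra embeds unitally in $\cO_2$ \cite[Theorem 2.8]{KP}, so there are unital *-monomorphisms $\rho_n\colon C([0,1],D_n)\to\cO_2\subset D_n$.

Put $C_n=C([0,2],D_n)$, and let $A$ be the inductive limit of the unital *-monomorphisms
$$\psi_n\colon C_n\to C_{n+1},\qquad
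\psi_n(f)(\tau)=\begin{pmatrix}f(\tau)&0\\0&\rho_n(f|_{[0,1]})\end{pmatrix}.$$
Then $A$ is separable, unital and nuclear. Let $P_n$ consist of those $f\in C_n$ which extend holomorphically to a neighbourhood of $[0,2]$ in $\C$. This is a dense, unital *-subalgebra of $C_n$, and $\psi_n(P_n)\subset P_{n+1}$. Hence $A_0=\bigcup_nP_n$ is a dense, unital *-subalgebra of $A$.

Let $f\in P_n$. Its spectrum is the same in $A$ as in $C_n$. Suppose that $\phi$ is holomorphic near this spectrum, and let $\Lambda$ be a contour defining $\phi(f)$. By compactness, $\lambda-f(\zeta)$ is invertible for all $\lambda\in\Lambda$ and all $\zeta$ in some neighbourhood of $[0,2]$. The function
$$\zeta\mapsto\frac1{2\pi i}\int_\Lambda\phi(\lambda)(\lambda-f(\zeta))^{-1}\,d\lambda$$
is then a holomorphic extension of $\phi(f)$. So $A_0$ is closed under holomorphic functional calculus.

If $f\in P_n$ is non-zero, then $f|_{[0,1]}\neq0$ by the identity theorem. As $\cO_2$ is purely infinite simple \cite{Cu}, there are $x,y\in\cO_2$ with $x\rho_n(f|_{[0,1]})y=1$. Then
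$$\begin{pmatrix}0&s_1^*x\\0&s_2^*x\end{pmatrix}\psi_n(f)
\begin{pmatrix}0&0\\ys_1&ys_2\end{pmatrix}
=\begin{pmatrix}1&0\\0&1\end{pmatrix}.$$
The two outer factors are constant functions, and so belong to $P_{n+1}$. Since $A_0$ contains $\cO_2$, it is not a division ring, and we conclude that it is purely infinite simple.

Finally, define $g\in C_0$ by $g(\tau)=\max\{\tau-1,0\}p_0$. As $g$ vanishes on $[0,1]$, its image in $C_n$ is $\tau\mapsto\max\{\tau-1,0\}p_n$. Hence $gC_ng\subset C([0,2])p_n$ is commutative for every $n$. Therefore $\overline{gAg}$ is a non-zero, commutative, hereditary C*-subalgebra of $A$, and $A$ is not purely infinite.
\end{proof}

We end by explaining why condition (c) of Theorem \ref{main} cannot be weakened to proper infiniteness. The reason is the link with $K_1$-injectivity that motivated Kirchberg. By \cite[Proposition 5.1]{BRR}, a unital, properly infinite C*-algebra is $K_1$-injective provided that any two full, properly infinite projections $p,q$ in it have homotopic full, properly infinite subprojections. Choose isometries $v,w$ with $vv^*\leq p$ and $ww^*\leq q$. If the squeezing property holds, we may replace $v,w$ by $vs,wt$ for suitable isometries $s,t$, and so arrange that $\|v^*w\|<1$. The line segment from $v$ to $w$ then consists of left invertible elements, so $vv^*$ and $ww^*$ are homotopic. Thus the squeezing property implies $K_1$-injectivity.

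On the other hand, it is shown in \cite{K1} that a unital, properly infinite C*-algebra need not be $K_1$-injective. By \cite[Section 5]{BRR}, this is equivalent to the failure of $K_1$-injectivity for the full unital free product $\cO_\infty*\cO_\infty$. That algebra is therefore separable and properly infinite, but has no dense, unital, purely infinite simple subalgebra.

\end{document}
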